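# Stable Zero-Complexity Einasto Wormhole Structures in $f(R)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traversable wormholes with the Einasto density profile are constructed in metric $f(R)=R+\alpha R^2+\dots$ gravity with $\alpha>0$, and their dynamical stability is established. For every throat radius $r_0$, every Einasto index and every sufficiently dilute halo, we obtain a smooth asymptotically flat solution of the full fourth-order equations with vanishing complexity factor. We identify elastic equations of state for which the spherical perturbations separate exactly into a sound wave and a scalaron wave. One explicit choice, with positive and subluminal radial sound speed, gives a positive conserved energy for every $r_0$. A second choice lets the throat radiate scalarons, and localized spherical perturbations then decay whenever $r_0^2<6\alpha[1-b_r(r_0)]$, where $b$ is the shape function. This threshold is sharp for the second family. The stability results are linear and spherical, and they include the perturbations that change the throat radius.

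## I. Introduction

The geometry of a bridge between two regions of spacetime goes back to Einstein and Rosen [1]. Morris and Thorne [2] showed that, in general relativity (GR), a traversable wormhole (WH) requires matter that violates the null energy condition (NEC). Even when such matter is granted, the throat must survive small disturbances.

González *et al.* [3] proved that WHs supported by a massless ghost scalar are unstable through a mode that changes the throat radius. Cremona *et al.* [4] developed a gauge-invariant treatment that is regular at the throat. Bronnikov *et al.* [5] excluded purely growing spherical modes for a fluid of negative density whose sound speed vanishes at the throat. Recently, Bronnikov and Ibadov [6] found numerically that certain trapped-ghost WHs have no growing mode. Their perturbation equation is singular where the scalar changes character.

Higher-curvature theories, such as the Starobinsky model [7], offer further possibilities. Lobo and Oliveira [8] studied WHs with constant redshift in $f(R)$ gravity, while Bronnikov and Starobinsky [9] showed that a ghost-free scalar-tensor sector does not replace exotic matter. The conditions $f_R>0$ and $f_{RR}>0$ are often checked for WH models, but they do not imply stability, as Türkoğlu [10] has stressed.

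Yousaf *et al.* [11] used the Einasto density profile (EDP) [12] to model fuzzy dark matter WHs in $f(R)$ and Einstein-Gauss-Bonnet gravity, and concluded that stable, less complex structures exist. Their $f(R)$ shape function is obtained by replacing $R$ with a constant, although the resulting metric has variable curvature. Their stability argument is the balance of static forces, which unstable equilibria also satisfy, and they leave a perturbation analysis for future work. Later studies of Einasto WHs in GR found stability windows for a surrounding thin shell [13] and a breathing instability of a smooth throat [14].

Here we solve the $f(R)$ problem without the constant-curvature replacement and perturb the metric, the scalaron and the matter together. We prove boundedness and decay in time, which is stronger than the absence of growing modes. We know of no earlier theorem of this kind for a smooth WH in $f(R)$ gravity.

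Several tools come from other subjects. These are the embedded bound states of von Neumann and Wigner [15], the indefinite inner products used for singular point interactions [16], and Morawetz multipliers [17]. The principle that radiation damps or amplifies a mode according to the relative sign of their energies is familiar from rotating stars [18].

Section II gives the field equations and the matter model, and Section III constructs the WHs. Section IV presents the perturbation equations. Section V proves stability for every throat radius, and Section VI treats damping by scalaron emission. Section VII discusses the complexity factor, and the last section concludes. Two appendices contain the longer calculations.

## II. Basic Formalism for Wormhole Models in $f(R)$ Gravity

### A. Field equations

We use signature $(-+++)$ and set $8\pi G$ and the speed of light to one. The function $f$ is smooth, with
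$$f(0)=0,\qquad f_R(0)=1,\qquad f_{RR}(0)=2\alpha>0 .$$
The scalaron mass is $m=(6\alpha)^{-1/2}$. With $F=f_R$ and $U=(FR-f)/2$, the field equations and their trace are
$$FG_{\mu\nu}+(\Box F+U)g_{\mu\nu}-\nabla_\mu\nabla_\nu F=T_{\mu\nu},\qquad 3\Box F=T+2f-FR. \tag{1}$$

As in [11], the redshift function is constant. We write
$$ds^2=-dt^2+dx^2+r(x)^2dS^2,\qquad r'^2=1-\frac{b(r)}{r}, \tag{2}$$
where $dS^2$ is the unit sphere metric, $x\in\mathbb R$, and a prime denotes $d/dx$. The function $r$ is even, with $r(0)=r_0$. The curvature is $R=2b_r/r^2$, where $b_r=db/dr$. We define
$$H=\frac{r'}r,\quad J=\frac{F'}F,\quad \Phi=Fr^2,\quad \Theta=2H+J,\quad \gamma=\frac J\Theta,\quad k=1-3\gamma .$$
Equation (1) then gives
$$\rho=\frac f2-F''-2HF',\qquad P_r=F\Big(H^2+2HJ-\frac1{r^2}\Big)+U,\qquad P_t=F\frac{r''}r+F''+HF'+U. \tag{3}$$
We put $w=\rho+P_r$ and $\Pi=P_r-P_t$. An important role is played by
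$$\Omega^2=\frac{2r''}{r}=\frac b{r^3}-\frac R2,\qquad \Omega_0^2=\Omega^2(0)=\frac{1-b_r(r_0)}{r_0^2},\qquad \Delta=\Omega_0^2-\Omega^2. \tag{4}$$

### B. Elastic matter

The static stresses do not determine how matter responds to a deformation, so a stability problem needs an equation of state (EOS). We use the spherical reduction of relativistic elasticity [19]. In comoving coordinates, a deformed configuration is
$$ds^2=-e^{2\nu}dt^2+e^{2\lambda}dx^2+r^2e^{2u}dS^2,\qquad F\to Fe^{\chi}. \tag{5}$$
Its density is $e^{-\lambda-2u}\mathcal E(x,\lambda,u)$, and the matter Lagrangian is minus this density. The radial and tangential pressures are $-e^{-\lambda-2u}\mathcal E_\lambda$ and $-\frac12e^{-\lambda-2u}\mathcal E_u$.

For smooth even functions $v>0$, $B$ and $D$, take
$$\mathcal E=\rho-P_r\lambda-2P_tu+\tfrac12(wv^2-P_r)\lambda^2+(B-2P_r)\lambda u+(D-2P_t)u^2 .$$
This reproduces the background. To first order it gives
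$$\delta\rho=-w\lambda-2(\rho+P_t)u,\qquad \delta P_r=-wv^2\lambda-Bu,\qquad \delta P_t=(\Pi-\tfrac12B)\lambda-Du, \tag{6}$$
so $v$ is the radial sound speed.

## III. Wormhole Solution with the EDP

The density is
$$\rho=\rho_0\exp[-(r/h)^{1/n}]. \tag{7}$$
Our stability proofs use only a few properties of the background. To state them, define
$$V=\frac{\frac13(F/f_{RR}-R)-\gamma''-4H\gamma'-\gamma(2/r^2-R)}{1-\gamma},\qquad W=V+\frac{(\sqrt\Phi)''}{\sqrt\Phi}-m^2. \tag{8}$$
We call a smooth even solution *admissible* if:

1. $F>0$ and $f_{RR}>0$. As $|x|\to\infty$, we have $r\to\infty$ and $b\to b_\infty>0$, while $F-1$ and its first ten derivatives are $O(r^{-10})$.
2. $w<0$ everywhere, and $H,\Theta>0$ for $x>0$.
3. $\Delta'>0$ for $x>0$, and $\Delta''(0)>0$.
4. $W>0$ everywhere.

It follows that $\Omega^2>0$ and $W=O(r^{-3})$. The functions $H$ and $\Theta$ have simple zeros at the throat, since $\Theta'(0)=-w(0)/F(0)$. Hence $1-\gamma=2H/\Theta$ is smooth and positive.

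**Theorem 1.** *For every $f$ as above and all $r_0,h,n>0$, there is $\rho_*>0$ such that, for $0<\rho_0<\rho_*$, Eq. (1) has an admissible WH solution with throat radius $r_0$ and density exactly (7). It satisfies $b_r(r_0)=O(\rho_0)$.*

*Proof.* Introduce $\sigma\in\mathbb R$ through $r_{\sigma\sigma}=r_0/(2r^2)$, $r(0)=r_0$, $r_\sigma(0)=0$. Then $r_\sigma^2=1-r_0/r$. Given an even function $F(\sigma)$ close to $1$, invert $F=f_R(R)$ and set
$$b=r_0+\frac12\int_0^\sigma Rr^2r_\sigma\,d\sigma,\qquad \hat b=\frac{b-r_0}{r-r_0},\qquad dx=\frac{d\sigma}{\sqrt{1-\hat b}}. \tag{9}$$
The metric (2) then has scalar curvature exactly $R$. The last two equations in (3) define the pressures, and the first becomes
$$(1-\hat b)\Big(F_{\sigma\sigma}+\frac{2r_\sigma}rF_\sigma\Big)-\frac12\hat b_\sigma F_\sigma-\frac f2+\rho_0e^{-(r/h)^{1/n}}=0. \tag{10}$$

Let $X^j$ be the space of even $C^j$ functions with finite norm $\sum_{i\le j}\sup r^{10}|\partial_\sigma^ig|$. If $F-1\in X^{10}$, then $\hat b$ has nine bounded derivatives, because the numerator and denominator in (9) both vanish to second order at the throat. The left side of (10) is therefore a $C^1$ map from a neighbourhood of zero in $X^{10}\times\mathbb R$, with variables $(F-1,\rho_0)$, to $X^8$. It vanishes at zero, where its derivative in $F$ is
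$$\partial_\sigma^2+\frac{2r_\sigma}{r}\partial_\sigma-\frac1{4\alpha}.$$
This is an isomorphism $X^{10}\to X^8$. Indeed, $(a^2+\sigma^2)^{-5}$ is a barrier for large $a$. The maximum principle gives existence, uniqueness and the weighted bound, and the equation bounds the derivatives.

The implicit function theorem now gives a locally unique solution with $\|F-1\|_{X^{10}}=O(\rho_0)$. Repeated use of (10) shows that it is smooth.

Finally, $b=r_0+O(\rho_0)$. Odd functions may be divided by $r'$, so uniformly in $x$,
$$\frac{\Theta}{2H}=1+O(\rho_0),\qquad -r^3w=r_0+O(\rho_0),\qquad \frac{r^4\Delta'}{3r'}=r_0+O(\rho_0),\qquad 2r^3W=r_0+O(\rho_0).$$
The four conditions follow for small $\rho_0$. ∎

These WHs have positive density and flare out everywhere. Since $w<0$, they violate the radial NEC.

## IV. Radial Perturbations and the Equation of State

By a *perturbation* we mean a smooth solution of the equations linearized in (5), with compactly supported initial data for $u,\lambda,\chi$. We fix the time coordinate by $\nu(t,0)=0$. No condition is imposed on the throat radius.

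Put $z=2u+\chi$ and $\mathcal C=z'+2Hu+J\chi-\Theta\lambda$. The $tx$ equation is $\dot{\mathcal C}=0$. With (6), the $tt$ equation is $(\Phi\mathcal C)'=0$. Compact support therefore gives
$$z'+2Hu+J\chi=\Theta\lambda. \tag{11}$$
Introduce
$$Z=Fz,\qquad \zeta=\chi-\gamma z,\qquad q=\lambda-ku,\qquad \beta=\frac{H}{F\Theta},\qquad \mu=-\frac{wr^2}{(F\Theta)^2}.$$
The definitions and (11) yield
$$u=\beta Z-\tfrac12\zeta,\qquad Z'=F\Theta\,q. \tag{12}$$
In particular $Z'(t,0)=0$. The functions $\beta$ and $x^2\mu$ are smooth, even and positive. We denote their throat values by $\beta_0$ and $\mu_0$.

We now choose the EOS
$$B=2\Pi+k(1-v^2)w,\qquad 2D=kw[2-k(1-v^2)]+\frac{kw'+2k'w-2P_t'}{H}-\frac{\Lambda}{r^2}, \tag{13}$$
where $\Lambda$ is smooth, even and compactly supported. The quotient by $H$ is smooth because its numerator is odd. Appendix A shows that the linearized field equations are then equivalent to
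$$\mu(\ddot Z+\Omega^2Z)-(\mu v^2Z')'=-\beta\Lambda u, \tag{14}$$
$$\Phi(\ddot\zeta+V\zeta)-(\Phi\zeta')'=-\tfrac13\Lambda u, \tag{15}$$
with $\nu$ recovered from (A4). Sound and scalaron thus decouple exactly wherever $\Lambda=0$. For $F=1$, the weight $\mu$ agrees, up to a constant, with the one found in GR [6].

As in GR [4, 6], the singularity of (14) at the throat is only apparent. With $\mathfrak h=F\Theta$ and $\mathfrak n=-wr^2$, the equation reads
$$\ddot Z=v^2(\mathfrak hq'-\mathfrak h'q)+\mathfrak h\frac{(\mathfrak nv^2)'}{\mathfrak n}q-\Omega^2Z-\frac{\mathfrak h^2\beta\Lambda u}{\mathfrak n}. \tag{16}$$
Differentiate in $x$ and use $Z'=\mathfrak hq$. Every coefficient is then odd or contains $\mathfrak h$, so division by $\mathfrak h$ gives
$$\ddot q=v^2q''+a_1q'+a_2q+a_3Z+a_4\zeta+a_5\zeta' \tag{17}$$
with smooth coefficients. Equations (15)–(17) are two regular wave equations coupled to an ordinary differential equation in time, and they preserve $Z'=\mathfrak hq$. The usual energy estimate gives unique global smooth solutions with finite propagation speed.

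We shall use the following fact twice.

**Lemma 1.** *Let $p=2$ or $\infty$. Suppose that all time derivatives of $Z$ and $\zeta$, including order zero, are bounded in $L^p(0,\infty;dt)$, locally uniformly in $x$. Then the same holds for all derivatives of $u,\lambda,\chi,\nu$.*

*Proof.* Away from the throat, (14) and (15) bound the spatial derivatives. Integrating (14) inward gives $\mu v^2Z'=O(1/|x|)$ in this norm. Hence $q$ and its time derivatives are bounded up to the throat. Equations (12), (15), (17) and (A4) bound the remaining derivatives by induction. ∎

## V. Stable Equilibrium for Every Throat Radius

The integral $\int\mu Z^2dx$ diverges when $Z(t,0)\ne0$, so positivity of $\Omega^2$ does not prove stability. We overcome this by modulating the sound speed so that the throat oscillation becomes an exact bound state.

**Theorem 2.** *Every admissible WH has an EOS (13), with $\Lambda=0$ and $0<v<1$, for which the perturbations have a positive definite conserved energy. Every perturbation stays bounded for all time, with all its derivatives, on each bounded range of $x$.*

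*Proof.* For $\vartheta\ge1$, set
$$p(\vartheta)=\sin\vartheta\,\exp\Big(-\frac14\int_0^\vartheta\sin^2\tau\,d\tau\Big).$$
Then
$$Q:=-\frac{p_{\vartheta\vartheta}}p=1+\frac12\sin2\vartheta-\frac1{16}\sin^4\vartheta\ge\frac7{16}.$$
Since $p_\vartheta(1)<p(1)<1$, we can extend $p$ smoothly to $[0,1]$ with $p_{\vartheta\vartheta}<0$ on $(0,1]$ and $p=\vartheta-\vartheta^5$ near zero. Extend it further as an odd function. Now $Q$ is smooth and even, and it is positive except for a double zero at the origin. The extrema of $p_\vartheta$ lie at the zeros of $p$, so $|p_\vartheta|\le1$. Both $p$ and $p_\vartheta$ decay exponentially.

The product $\mu\Delta$ is smooth, even and bounded below by a positive constant. For small $\epsilon>0$, define
$$\vartheta(x)=\frac1\epsilon\int_0^x\mu\Delta\,dx,\qquad v^2=\frac{\epsilon^2}{\mu^2\Delta\,Q(\vartheta)},\qquad Z_*=p_\vartheta(\vartheta(x)). \tag{18}$$
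The double zero of $Q$ cancels the double pole of $\mu^2\Delta$, so $v$ is smooth and positive. Moreover,
$$v^2\le C\epsilon^2\frac{\min(x^2,1)}{\min(x^2/\epsilon^2,1)}\le C\epsilon^2<1 .$$
Let $\mathcal AZ=-\mu^{-1}(\mu v^2Z')'+\Omega^2Z$. Equation (18) gives $\mu v^2Z_*'=-\epsilon p$, and hence
$$\mathcal AZ_*=\Omega_0^2Z_*,\qquad Z_*(0)=1 .$$

Consider smooth, rapidly decreasing functions whose derivative vanishes at $x=0$. By (16)–(17), $\mathcal A$ preserves this condition. Define
$$\langle Y,Z\rangle=\int_{\mathbb R}\Big(\mu YZ-\frac{\mu_0Y(0)Z(0)}{x^2}\Big)dx. \tag{19}$$
This is the finite part of $\int_{|x|>\delta}\mu YZ\,dx$ as $\delta\to0$. The function $\mu v^2YZ'$ is a smooth function divided by $x$. Its boundary terms at $\pm\delta$ add up to $\mathrm{const}/\delta+O(\delta)$ and have no finite part. Thus $\langle Y,\mathcal AZ\rangle$ is the finite part of $\int\mu(v^2Y'Z'+\Omega^2YZ)dx$, and $\mathcal A$ is symmetric.

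For the bound state,
$$\langle Z_*,Z_*\rangle=\mu_0\int\frac{Z_*^2-1}{x^2}dx+\int\Big(\mu-\frac{\mu_0}{x^2}\Big)Z_*^2dx .$$
We have $|Z_*|\le\min(1,Ce^{-|x|/(C\epsilon)})$. The first term is therefore at most $-1/(C\epsilon)$, while the second is $O(\epsilon)$. So $N:=-\langle Z_*,Z_*\rangle$ is positive for small $\epsilon$.

Decompose a solution as $Z=A(t)Z_*+Y$ with $\langle Y,Z_*\rangle=0$. By symmetry of $\mathcal A$, both $\dot A^2+\Omega_0^2A^2$ and $\langle\dot Y,\dot Y\rangle+\langle Y,\mathcal AY\rangle$ are conserved. Put $Y_0=Y(t,0)$ and $\tilde Z=Y-Y_0Z_*$. Since $\tilde Z$ vanishes at the throat, its integrals converge, and orthogonality gives
$$\langle Y,Y\rangle=\int\mu\tilde Z^2dx+NY_0^2,\qquad \langle Y,\mathcal AY\rangle=\int\mu(v^2\tilde Z'^2+\Omega^2\tilde Z^2)dx+N\Omega_0^2Y_0^2 .$$
Adding the energy of $\Psi=\sqrt\Phi\,\zeta$, we obtain the conserved quantity
$$\begin{aligned}\mathcal H={}&\int\Big[\mu\big(\dot{\tilde Z}^2+v^2\tilde Z'^2+\Omega^2\tilde Z^2\big)+\dot\Psi^2+\Psi'^2+(m^2+W)\Psi^2\Big]dx\\&+N\big[\dot A^2+\dot Y_0^2+\Omega_0^2(A^2+Y_0^2)\big].\end{aligned} \tag{20}$$
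It is positive definite. Since $Z=\tilde Z+(A+Y_0)Z_*$, it bounds $Z$ and $\zeta$ locally uniformly. The same argument applies to every time derivative of the solution, and Lemma 1 completes the proof. ∎

## VI. Damping of the Throat by Scalaron Emission

In Theorem 2 the throat can oscillate forever at frequency $\Omega_0$. The higher-curvature term allows it to relax, even when the sound speed is monotonic and traps nothing. We take
$$v=\frac{c\,r_0}{r},\qquad \Lambda\ge0,\qquad \operatorname{supp}\Lambda\subset[-\ell,\ell],\qquad \int_0^\infty\Lambda\,dx=\frac1L. \tag{21}$$
The smooth layer $\Lambda$ lowers the tangential stiffness near the throat and leaves the background unchanged.

**Theorem 3.** *Consider an admissible WH with $\Omega_0\ne m$ and the EOS (13), (21). Choose $L$ sufficiently large, then $c>0$ sufficiently small, and then $\ell$ sufficiently small.*

*(a) If $\Omega_0>m$, every perturbation tends to zero as $t\to\infty$, with all its derivatives, locally uniformly in $x$. The positive energies of both waves in $|x|>r_0$ remain bounded.*

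*(b) If $\Omega_0<m$, there is a smooth, exponentially growing mode that decays at both ends.*

By (4), the condition for relaxation is
$$r_0^2<6\alpha\,[1-b_r(r_0)]. \tag{22}$$

### A. Response functions

Take time dependence $e^{st}$ with $\operatorname{Re}s>0$. By conjugation we may assume $\operatorname{Im}s\ge0$. We treat each parity on $x>0$ and first set $\Lambda=0$.

We use the standard properties of Jost solutions [20]. For a potential integrable at infinity, the solution asymptotic to $e^{-\kappa x}$ is analytic in $\operatorname{Re}\kappa>0$ and continuous up to the imaginary axis for $\kappa\neq0$. It is also continuous at $\kappa=0$ if the potential has a finite first moment.

The regular system (12), (16), (17) has free data $Z(0)$ and $q'(0)$. It gives an even solution $\psi_e=1+O(x^2)$ and an odd solution $\psi_o=x^3/(3\mu_0c^2)+O(x^5)$. Both are entire in $s$, and $\mu v^2(\psi_e\psi_o'-\psi_e'\psi_o)=1$. Write the decaying sound wave as $Z_+=a_e\psi_e+a_o\psi_o$, and let $\zeta_+$ be the decaying scalaron wave. The matter and scalaron responses are
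$$G_m=\beta_0^2\frac{a_e}{a_o},\qquad G_s=-\frac{\zeta_+(0)}{6\Phi(0)\zeta_+'(0)}. \tag{23}$$

The function $\Psi_+=\sqrt\Phi\,\zeta_+$ solves $\Psi_+''=(\kappa^2+W)\Psi_+$ with $\kappa^2=s^2+m^2$. Neither $\Psi_+(0)$ nor $\Psi_+'(0)$ vanishes when $\operatorname{Re}\kappa\ge0$. For real $\kappa$ this follows from $W>0$ and convexity. Otherwise it follows from $\operatorname{Im}(\Psi_+'\bar\Psi_+)(0)\ne0$.

Hence $G_s$ is continuous on $\operatorname{Re}s\ge0$. It is $O(1/|s|)$ at infinity and so is bounded. Conservation of $\operatorname{Im}(\Psi_+'\bar\Psi_+)$ at real frequency gives
$$\operatorname{Im}G_s(i\omega)=0\quad(0\le\omega\le m),\qquad \operatorname{Im}G_s(i\omega)<0\quad(\omega>m). \tag{24}$$

Appendix B proves the required properties of the sound wave. Put $E=s^2+\Omega_0^2$ and $K=\beta_0^2/\mu_0$.

**Lemma 2.** *There is $\delta\in(0,\pi/2)$, depending only on the background, with the following properties.*

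*(i) If $c\to0$ and $G_m$ tends to a finite limit $G_*\ne0$ along a sequence $(c,s)$, then $s\to i\Omega_0$ and $\arg G_*\notin(0,\delta)$.*

*(ii) If $c\to0$, $|E|/c\to\infty$ and $0\le\arg E\le\pi/2$, then $G_m=KcE^{-3/2}(1+o(1))$.*

*(iii) For fixed small $c$ and bounded $s$, the ratio $|a_e|/(|a_e|+|a_o|)$ is bounded away from zero.*

*(iv) For fixed $c$, the Green kernels of the left sides of (14) and (15), in either parity, are $O(1/|s|)$ as $|s|\to\infty$, uniformly on bounded ranges of $x$.*

### B. Matching across the layer

Let $\hat\psi_e$ and $\hat\psi_o$ be the even and odd scalaron solutions, with $\hat\psi_e(0)=\Phi(0)\hat\psi_o'(0)=1$. Restore $\Lambda$ and use variation of constants. For bounded $s$, the Volterra kernels are $O(\ell)$ inside the layer. An even solution with throat values $Z_0,\zeta_0$ therefore emerges as
$$Z=Z_0\psi_e+\frac{\beta_0u_0}L\psi_o,\qquad \zeta=\zeta_0\hat\psi_e+\frac{u_0}{3L}\hat\psi_o,\qquad u_0=\beta_0Z_0-\frac{\zeta_0}2,$$
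with errors $O(\ell)(|Z_0|+|\zeta_0|)$ in the coefficients.

To leading order, decay requires $a_oZ_0=a_e\beta_0u_0/L$ and $\zeta_0=-2G_su_0/L$. With $|a_e|+|a_o|=1$, the determinant of the exact conditions is
$$d_e(s)=\frac{a_o(L-G_s)-\beta_0^2a_e}{L}+O(\ell)=\frac{a_o}{L}(L-G_s-G_m)+O(\ell). \tag{25}$$

For odd solutions, $u=O(\ell)$ in the layer. The corresponding determinant is a constant multiple of $a_eG_s+O(\ell)$. By Lemma 2(iii), it is bounded away from zero for bounded $s$ and small $\ell$.

### C. Proof of decay

Let $\Omega_0>m$ and fix $L>\sup|G_s|/\sin\delta$. We claim that, for all small $c$,
$$\inf_{\operatorname{Re}s>0}|L-G_s-G_m|>0. \tag{26}$$
Otherwise there is a sequence with $c\to0$ along which $G_m$ and $L-G_s$ have a common limit $G_*$. The choice of $L$ gives $G_*\ne0$ and $|\arg G_*|<\delta$. By Lemma 2(i), $s\to i\Omega_0$. Equation (24) then gives $\operatorname{Im}G_*>0$, so $\arg G_*\in(0,\delta)$. This contradicts the same lemma.

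Fix such a $c$. By Lemma 2(iv), the coupling acts on $u$ in the layer as an integral operator of supremum norm $O(1/(L|s|))$. A Neumann series therefore solves the coupled problem for $|s|\ge S$, where $S>2\Omega_0$ is independent of $\ell\le r_0$. For $|s|\le S$, Eqs. (25) and (26) bound the even determinant away from zero once $\ell$ is small. The odd determinant has already been bounded.

Now multiply a perturbation by a smooth function of time that vanishes for $t\le0$ and equals one for $t\ge1$. The product solves (14)–(15) with extra sources $\mu g_1$ and $\Phi g_2$. Here $g_1,g_2$ are smooth and compactly supported in $(t,x)$, and $g_1'(t,0)=0$. Their Laplace transforms $\hat g_i$ decrease faster than any power of $|s|$ in $\operatorname{Re}s\ge0$.

The energy estimate for (15)–(17) allows at most exponential growth. For large $\operatorname{Re}s$, the transform of the solution is therefore the regular, spatially decaying solution of the transformed equations. By the preceding paragraphs, it continues analytically to $\operatorname{Re}s>0$.

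For $|s|\le S$, solve the regular system outward from the throat and add homogeneous solutions to impose decay. The determinant bounds make the result uniformly bounded on bounded ranges of $x$.

For $|s|\ge S$, first subtract from the transform of $Z$ the constant $\hat g_1(s,0)/(s^2+\Omega_0^2)$, multiplied by a spatial cutoff equal to one near the throat. The remaining source in (14) is bounded despite the pole of $\mu$, so the kernel estimates apply.

The transform is thus $O((1+|s|)^{-j})$ for every $j$, throughout $\operatorname{Re}s>0$ and locally uniformly in $x$. By the Paley–Wiener theorem, all time derivatives of $Z$ and $\zeta$ are square integrable in time. Lemma 1 extends this to all derivatives of the perturbation, which therefore tend to zero.

Finally, in $|x|>r_0$ the integrals of $\mu(\dot Z^2+v^2Z'^2+\Omega^2Z^2)$ and $\dot\Psi^2+\Psi'^2+(m^2+W)\Psi^2$ change only through their fluxes at $|x|=r_0$. These fluxes are integrable in time. This proves (a).

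### D. Sharpness of the threshold

Let $\Omega_0<m$. Then $L_1=L-G_s(i\Omega_0)$ is real and positive. Put $E_*=(Kc/L_1)^{2/3}$ and consider the half-disc $|E-E_*|\le E_*/2$, $\operatorname{Im}E\ge0$. By Lemma 2(ii) and continuity up to the diameter,
$$G_m+G_s-L=L_1\big[(E/E_*)^{-3/2}-1\big]+o(1) \tag{27}$$
uniformly there as $c\to0$.

On the diameter, $G_s$ is real and $\operatorname{Im}G_m=\beta_0^2j/|a_o|^2>0$, where $j=-\mu v^2\operatorname{Im}(Z_+'\bar Z_+)$ is the outgoing flux. Traverse the boundary counterclockwise. Along the diameter, (27) passes from near the positive real axis to near the negative real axis through the upper half-plane. Along the semicircle, its leading term returns through the lower half-plane without vanishing.

The winding number is one, so there is a zero with $\operatorname{Im}E>0$, that is, with $\operatorname{Re}s>0$. By (25) and Hurwitz's theorem, applied with the analytic normalization of $Z_+$, this zero persists for small $\ell$. This proves (b). ∎

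Physically, the throat oscillation has positive energy, while sound in a medium with $w<0$ carries negative energy. Emitting sound amplifies the oscillation, and emitting scalarons damps it. The second channel is open only above the scalaron mass.

## VII. Complexity Factor of the Wormholes

Herrera's complexity factor $Y_{TF}$ is the scalar that determines the trace-free part of $R_{\mu\alpha\nu\beta}\upsilon^\alpha\upsilon^\beta$, where $\upsilon$ is the four-velocity of the matter [21]. For the metric (2), $\upsilon=\partial_t$ is covariantly constant. The whole tensor vanishes, and so
$$Y_{TF}=0$$
everywhere. This property of constant-redshift WHs was noted in [22].

The expression used in [11] instead starts Herrera's density integral at the throat. Evaluated on the effective source $G_{\mu\nu}$, it gives
$$\Pi_{\rm eff}-\frac1{2r^3}\int_{r_0}^rr^3\frac{d\rho_{\rm eff}}{dr}dr=-\frac{r_0[3-b_r(r_0)]}{2r^3},$$
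which consists only of a throat boundary term.

Under either definition, complexity alone cannot decide stability. When $\Omega_0<m$, the same static configuration is stable with the EOS of Theorem 2 and unstable with that of Theorem 3.

## VIII. Conclusions

We have constructed solutions of the full $f(R)$ equations that describe zero-complexity WHs with exactly the Einasto density. They exist for every $\alpha>0$, throat radius, scale length and Einasto index, provided the halo is sufficiently dilute. Each is linearly stable under spherical perturbations for an explicit EOS. When (22) holds, a second EOS makes the WH return to equilibrium by radiating scalarons. That mechanism fails when the inequality is reversed, so it is an effect of the higher-curvature term.

The scope of these results is limited in several ways. The matter violates the NEC, its sound waves have negative energy, and its EOS is designed for the background. As in [11], the EDP is a prescribed density and is not derived from an ultralight field. We have not computed $\rho_*$. Theorem 3(a) requires a throat smaller than about $1/m$, whereas Theorem 2 has no size restriction. Nonspherical and nonlinear stability are not addressed, and neither is the Einstein-Gauss-Bonnet model of [11].

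## Appendix A: Derivation of the Perturbation Equations

The background satisfies
$$\begin{gathered}k\Theta=2(H-J),\qquad (k+2)\Theta=6H,\qquad w=-F(\Theta'+2H^2+J^2),\\ R/2=r^{-2}-3H^2-2H',\qquad P_r'=-2H\Pi .\end{gathered} \tag{A1}$$
We work at $x\ne0$. The regular equations extend to the throat by continuity. Put $\eta=u/H$ and $\varphi=\chi-J\eta$, and let $\bar\delta X=\delta X-X'\eta$ denote a variation at fixed $r$. Then $z=\Theta\eta+\varphi$ and $\zeta=(1-\gamma)\varphi$, while (11) becomes
$$\varphi'+J\varphi=\Theta(\lambda-\eta')+w\eta/F. \tag{A2}$$
Equations (6) and (13) are equivalent to
$$\begin{gathered}\bar\delta P_r=-w(v^2q+ku),\qquad \bar\delta\rho=-w[q+(k+2)u]-w'\eta,\\ 2\bar\delta P_t+k(\bar\delta P_r-\bar\delta\rho)+2k'w\eta=\Lambda u/r^2 .\end{gathered} \tag{A3}$$

**Sound equation.** Radial momentum conservation reads $w\nu'=-(\bar\delta P_r)'-2H(\bar\delta P_r-\bar\delta P_t)$. Substituting (A3) gives
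$$\nu'=\mathcal X+ku'-k'u-kHq+\frac{H\Lambda u}{wr^2},\qquad \mathcal X=\frac{(wv^2q)'}w+(k+2)Hv^2q. \tag{A4}$$
The $xx$ component of (1) is
$$\frac{\bar\delta P_r}F=\Theta\nu'-\ddot z+(2HJ-\Omega^2)\varphi+2H\varphi'-2H(H+2J)(\lambda-\eta').$$
By (A1)–(A3), this becomes
$$\ddot z=\Theta\nu'-\Omega^2\varphi+k\Theta H(\lambda-\eta')+\frac wF[v^2q+(k+2)u].$$
Insert (A4), $\lambda=q+ku$ and $\varphi=z-\Theta\eta$. The $\eta'$ terms cancel, leaving
$$\ddot z=\Theta\mathcal X+\frac{wv^2q}F-\Omega^2z+\frac{\Theta H\Lambda u}{wr^2}+\mathcal N\eta,$$
where
$$\mathcal N=\Theta(kH'-k'H+k^2H^2+\Omega^2)+(k+2)\frac{Hw}F .$$
With $k=6H/\Theta-2$ and $\Omega^2=2H'+2H^2$, all derivatives cancel in $\mathcal N$, and
$$\mathcal N=\frac{H^2}\Theta\big[4(H-J)^2+2(2H+J)^2-6(2H^2+J^2)\big]=0 .$$
Also $(k+2)H+w/(F\Theta)=2H-J-\Theta'/\Theta$, so that $F\Theta\mathcal X+wv^2q=\mu^{-1}(\mu v^2Z')'$. This proves (14).

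**Scalaron equation.** On the $(t,x)$ surface, define $\mathcal D=\Phi^{-1}\nabla^A\Phi\nabla_A$. The two-dimensional and four-dimensional traces of (1) are
$$\mathcal D\ln\Phi=S_1:=\frac{P_r-\rho-2U}F+\frac2{r^2},\qquad \mathcal D\ln F=S_2:=\frac{T+2f-FR}{3F}. \tag{A5}$$
On the background, $S_1=\Theta'+\Theta^2$ and $S_2-\gamma S_1=\gamma'\Theta$. With $\mathcal D$ now the background operator, the linearizations are
$$\mathcal Dz+\Theta(z+\nu-\lambda)'-2\lambda S_1=\delta S_1,\qquad \mathcal D\chi+J(z+\nu-\lambda)'-2\lambda S_2=\delta S_2 .$$
Subtract $\gamma$ times the first from the second and use (11):
$$\mathcal D\zeta=\delta S_2-\gamma\,\delta S_1-z\mathcal D\gamma+2\gamma'(2Hu+J\chi).$$
Write $\delta S_i=S_i'\eta+\bar\delta S_i$. The right side has three parts:

- The coefficient of $\eta$ is $2\gamma'(\Theta'+2H^2+J^2)=2k'w/(3F)$.
- The matter variations contribute $[2\bar\delta P_t+k(\bar\delta P_r-\bar\delta\rho)]/(3F)$.
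- The coefficient of $\varphi$ is the numerator of $V$ in (8).

By (A3), $\mathcal D\zeta=V\zeta+\Lambda u/(3\Phi)$, which is (15).

**Converse.** Given a smooth solution of (14)–(15) with $Z'(t,0)=0$, recover $u,\lambda,\chi$ algebraically and $\nu$ from (A4). Treat $F$ as an independent field, with $2f-FR=2FU_F-4U$. Reversing the steps gives the $tt$, $tx$ and $xx$ equations, matter conservation and (A5).

Let $\mathcal R$ be the residual of the angular equation. The trace gives $2\mathcal R=F(2U_F-R)$, and the Bianchi identity gives $-4H\mathcal R=F'(2U_F-R)$. Hence $\Theta(2U_F-R)=0$. By continuity, $R=2U_F$ and $\mathcal R=0$ everywhere to first order, so all the field equations hold.

## Appendix B: Analysis of the Sound Response

We set $r_0=1$ and use the coordinate $y=\int_0^xr\,dx$. In this appendix only, primes denote $d/dy$, and $\mu$ denotes the previous weight divided by $r$. The decaying solution $Z=Z_+$ satisfies
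$$c^2(\mu Z')'=\mu(E-\Delta)Z,\qquad E=E_1+iE_2,\quad E_2\ge0. \tag{B1}$$
Its flux is
$$j=-c^2\mu\operatorname{Im}(Z'\bar Z)=E_2\int_y^\infty\mu|Z|^2dy\ge0 .$$
Put $l=\mu'/\mu$. Near the throat, $l+2/y$ is smooth and odd. At infinity, $y\asymp r^2$ and $\Delta'\asymp y^{-5/2}$. Admissibility also gives $l=O(y^{-3/2})$ there, while $l'$, $l''$, $\Delta''$ and $\Delta'''$ are $O(y^{-5/2})$.

### 1. A uniform multiplier estimate

Fix a large constant $M$, assume $Mc\le1$, and define
$$\varepsilon=|E|+Mc,\qquad \theta=(\Delta+2\varepsilon)^{-1/2},\qquad g=\theta l-\theta',$$
$$\mathcal M=\mu\Big[\theta\big(c^2|Z'|^2+(\Delta-E_1)|Z|^2\big)+c^2g\operatorname{Re}(Z'\bar Z)-\tfrac12c^2g'|Z|^2\Big].$$
Differentiation with (B1) gives
$$\mathcal M'=\mu\big[(2\varepsilon+E_1)\theta^3\Delta'-\tfrac12c^2\Gamma\big]|Z|^2+2E_2\theta\mu\operatorname{Im}(Z'\bar Z), \tag{B2}$$
where $\Gamma=\theta(l''+ll')+\theta'(2l'+l^2)-\theta'''$.

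We claim that $c^2\Gamma\le\varepsilon\theta^3\Delta'$ for large $M$. Let $\varepsilon_1=\min(\varepsilon,1)\ge Mc$. For $y\le1$ and $i\le3$, we have $|\theta^{(i)}|\le C\theta(y+\sqrt{\varepsilon_1})^{-i}$. There are three ranges.

- For $y\le y_*\sqrt{\varepsilon_1}$, with $y_*$ a small fixed constant, $\Gamma=\theta y^{-3}[-8+O(y/\sqrt{\varepsilon_1})]<0$.
- For $y_*\sqrt{\varepsilon_1}\le y\le1$, we have $|\Gamma|\le C\theta/y^3$ and $\varepsilon\theta^2\Delta'\ge\varepsilon_1/(Cy)$. The ratio of the two sides is at most $C/M^2$.
- For $y\ge1$, we have $|\Gamma|\le C\theta\Delta'$ and $\varepsilon\theta^2\ge Mc/C$.

The claim follows. The bracket in (B2) is therefore at least $\frac12\varepsilon\theta^3\Delta'$.

To estimate the last term of (B2), put $I_0=\int_y^\infty\mu|Z|^2dy$ and $I_1=c^2\int_y^\infty\theta^2\mu|Z'|^2dy$. Multiply (B1) by $\theta^2\bar Z$ and integrate. Since $\theta^2(\Delta-E_1)\le1$ and $c|\theta'|\le Cc\theta^2\le C$, we get
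$$I_1\le C\big(I_0+c^2\theta^2\mu|ZZ'|\big).$$
Now $E_2I_0=j\le c^2\mu|ZZ'|$ and $E_2\theta^2\le1$. Hence $E_2I_1\le Cc^2\mu|ZZ'|$. Integrating (B2) and using the Cauchy–Schwarz inequality yields
$$\mathcal M(y)+\frac\varepsilon2\int_y^\infty\mu\theta^3\Delta'|Z|^2dy\le C_0\big(j\,\mu|ZZ'|\big)^{1/2}(y), \tag{B3}$$
where $C_0$ is independent of $c$, $s$ and $y$.

By Fatou's lemma, (B3) passes to locally uniform limits of solutions. No nonzero limit can be a multiple of $\psi_o$. Indeed, such a solution is $O(y^3)$, so both boundary terms tend to zero as $y\to0$, forcing the positive integral to vanish. Compactness of the normalized pairs $(a_e,a_o)$ now proves Lemma 2(iii).

### 2. The limit of slow sound

Take a sequence with $c\to0$ and rescale $y=c\,\xi/\sqrt{|E|+c}$. Along a subsequence, the coefficients of the rescaled regular system for $(Z,Z_\xi/\xi)$ converge on bounded intervals. Let $\hat a_e$ and $\hat a_o$ be the coefficients of $1$ and $\xi^3/3$ in $Z$. Normalize them by $|\hat a_e|+|\hat a_o|=1$ and assume that they converge. We have
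$$G_m=Kc\,(|E|+c)^{-3/2}\,\hat a_e/\hat a_o. \tag{B4}$$

Suppose first that $|E|/c$ is bounded. The weight in the rescaled integral (B3) has a positive limit, because $\Delta''(0)>0$. The preceding argument shows that $\hat a_e$ has a nonzero limit. Thus $|G_m|\to\infty$.

Suppose next that $|E|/c\to\infty$ and $\arg E\to\phi\in[0,\pi]$. The limit equation is $Z_{\xi\xi}-2Z_\xi/\xi=\varkappa^2Z$ with $\varkappa=e^{i\phi/2}$. Its solutions are
$$Z=C_-(1+\varkappa\xi)e^{-\varkappa\xi}+C_+(1-\varkappa\xi)e^{\varkappa\xi},\qquad \frac{\hat a_e}{\hat a_o}=\frac{C_-+C_+}{\varkappa^3(C_--C_+)}. \tag{B5}$$

*Case $0<\phi<\pi$.* If $C_+\ne0$, the flux is negative for large $\xi$. Hence $C_+=0$.

*Case $\phi=0$.* Assume $C_+\ne0$. At the point $y_1$ corresponding to a large fixed $\xi$, we eventually have $|Z|'/|Z|\ge\sqrt{E_1}/(2c)$. If $E_1\ge\Omega_0^2$, then $\mu\operatorname{Re}(Z'\bar Z)$ is increasing, which contradicts decay.

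Otherwise define $y_2\asymp\sqrt{E_1}$ by $\Delta(y_2)=E_1/2$. On $[y_1,y_2]$, the function $\varrho=|Z|'/|Z|$ obeys
$$\varrho'\ge\frac{E_1}{2c^2}-\varrho^2-l\varrho .$$
Since $l$ is bounded above, $\varrho\ge\sqrt{E_1}/(2c)$ throughout. Apply (B3) at $y_1$. Its boundary terms are $O(\sqrt{E_1}\,\mu|Z|^2(y_1))$. The integral term, restricted to $[y_2/2,y_2]$, is at least
$$C^{-1}\sqrt{E_1}\,\mu|Z|^2(y_1)\,(c/E_1)^2\exp\big(E_1/(Cc)\big).$$
This is impossible as $E_1/c\to\infty$. Hence again $C_+=0$.

*Case $\phi=\pi$.* Pass to the limit in (B3), discard the integral, and let $\xi\to\infty$. With $\Sigma=|C_-|^2+|C_+|^2$, the rescaled quantities satisfy
$$\mathcal M\to\sqrt2\,\Sigma,\qquad j=|C_-|^2-|C_+|^2,\qquad \limsup\mu|ZZ_\xi|\le\Sigma .$$
Thus $j\ge2\Sigma/C_0^2$. The ratio in (B5) is finite and nonzero, and the sine of its argument is
$$\frac{j}{|C_-+C_+|\,|C_--C_+|}\ge\frac2{C_0^2}.$$

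The first two cases, with (B4), prove (ii). In all three cases $\hat a_e/\hat a_o$ stays bounded. A finite nonzero limit $G_*$ therefore forces $E=O(c^{2/3})$, and so $s\to i\Omega_0$. Moreover, either $\arg G_*=-3\phi/2$ modulo $2\pi$ with $0\le\phi<\pi$, or $\sin\arg G_*\ge2/C_0^2$. This proves (i) for any $\delta\in(0,\pi/2)$ with $\sin\delta<2/C_0^2$.

### 3. High frequencies

Fix $c$ and put $\kappa=s/c$. The function $\sqrt\mu\,Z$ solves a Schrödinger equation with energy $-\kappa^2$ and potential $2/y^2$ plus a bounded integrable function. We use the standard Volterra estimates for this equation [20]. For $\operatorname{Re}\kappa\ge0$, the decaying and regular solutions differ from
$$\Big(1+\frac1{\kappa y}\Big)e^{-\kappa y},\qquad \cosh\kappa y-\frac{\sinh\kappa y}{\kappa y}$$
by $O(1/|\kappa|)$ times the respective majorants
$$\Big(1+\frac1{|\kappa|y}\Big)e^{-y\operatorname{Re}\kappa},\qquad \Big(\frac{|\kappa|y}{1+|\kappa|y}\Big)^2e^{y\operatorname{Re}\kappa},$$
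with corresponding estimates for the derivatives.

The odd Green kernel $\psi_o(y_<)Z_+(y_>)/a_e$ is consequently $O(1/|s|)$ on bounded sets. The same estimates give $|Z_+/a_e|\le C(1+|\kappa|y)$ there. Matching to the regular system at $y=1/|\kappa|$ gives $a_e/a_o=O(|s|^{-3})$.

The even kernel is $-\psi_e(y_<)Z_+(y_>)/a_o$. It differs from the odd kernel by $-Z_+(y_<)Z_+(y_>)/(a_ea_o)$, so it is also $O(1/|s|)$. The scalaron potential $W$ is integrable, and the same Volterra argument without the centrifugal term gives the bound for its kernels. This proves (iv). ∎
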